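\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{Tr}
\numberwithin{equation}{section}

\title{A refined Brill--Noether theory for covers of curves of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon C\to Y$ be a general primitive cover of degree $k$ and genus $g$ of a curve of genus $h$. For $h=0$, H.~Larson proved that the map $L\mapsto f_*L$ from $\Pic^d(C)$ to the stack of vector bundles on $Y$ is smooth. We prove, for all $g$, $h$ and $k$, that it is smooth outside a locus of dimension less than $k^2h$. If $Y$ is general of genus $h\geq 2$, this locus has pure dimension $\min\{g,k^2(h-1)\}$, which is the least possible. As a result, one general cover satisfies a Brill--Noether theorem for all vector bundles on $Y$ at once, above an explicit threshold that is zero for $Y=\pp^1$. We also determine the dimensions of Harder--Narasimhan strata above a threshold depending on the stratum. The results hold in characteristic zero or greater than $k$.
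\end{abstract}

\maketitle

\section{Introduction}

The Brill--Noether theory of a degree $k$ cover $f\colon C\to\pp^1$ is governed by the splitting types of the bundles $f_*L$. H.~Larson \cite[Theorem 1.2]{La} proved that, for a general cover of genus $g$, the line bundles with $f_*L\cong E$ form a smooth variety of pure dimension $g-h^1(End(E))$, which is empty exactly when this number is negative. Cook-Powell--Jensen \cite{CPJ} gave a tropical proof of the dimension statement, and Larson--Larson--Vogt \cite{LLV} established normality, irreducibility and monodromy theorems. Pflueger \cite{Pf} and Aggarwal \cite{Ag} treated covers with marked points of total ramification.

Less is known over a base of positive genus. Knutsen--Lelli-Chiesa \cite{KL} described the pencils on general covers of elliptic curves. Beauville--Narasimhan--Ramanan \cite{BNR} showed that a general bundle is a push forward from a spectral curve. Coskun--Larson--Vogt \cite{CLV} showed that a general bundle on a general cover has semistable push forward, and Deopurkar--Patel \cite{DP} studied which bundles occur as $f_*\O_C$. This paper extends Larson's theorem to a base of any genus, in a form that concerns all line bundles on $C$ and all vector bundles on the base.

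Fix $k\geq 2$ and an algebraically closed field $\ff$ of characteristic zero or greater than $k$. Let $Y$ be a smooth projective curve of genus $h$. A cover of $Y$ is \emph{primitive} if it induces a surjection of fundamental groups. We write $\H_{k,g}(Y)$ for the space of primitive, simply branched covers $f\colon C\to Y$ of degree $k$ and genus $g$. These have $2n$ branch points, where
\[ n=g-1-k(h-1). \]
We assume $n\geq1$. Then $\H_{k,g}(Y)$ is irreducible (\cite{GK}; see \cite[Lemma 2.1]{CLV}).

For a rank $k$ vector bundle $E$ on $Y$, set
\[ \Sigma_E(C,f):=\{L\in\Pic(C): f_*L\cong E\},\qquad u(E):=h^1(Y,End(E)). \]
The number $u(E)$ is the expected codimension of $\Sigma_E(C,f)$. The \emph{Petri locus} is
\[ Z^d(C,f):=\{L\in\Pic^d(C): H^1(\O_C)\to H^1(End(f_*L))\text{ is not surjective}\}. \]
Away from it, every $\Sigma_E(C,f)$ is smooth of the expected dimension. The main step in \cite{La} is to show that the Petri locus of a general cover of $\pp^1$ is empty. This cannot hold over any other curve.

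\begin{Example}
Let $h\geq1$, let $f$ be any cover, and let $E=f_*\O_C=\O_Y\oplus E'$. Then $End(E)$ contains $E\oplus End(E')$ as a direct summand, so $u(E)\geq g+h$. Thus $\Sigma_E(C,f)$ has negative expected dimension, although it contains $\O_C$.
\end{Example}

Our main result bounds the failure independently of $g$. Set
\[ t:=\begin{cases}(k^2-1)h &\text{for arbitrary }Y,\\ (k^2-1)(h-1)&\text{for general $Y$ of genus }h\geq2.\end{cases} \]
The empty set is considered to have negative dimension.

\begin{theorem}\label{main}
Let $f\colon C\to Y$ be a general point of $\H_{k,g}(Y)$.
\begin{enumerate}
\item For every $d$ we have $\dim Z^d(C,f)<t+h$. If $Y$ is general of genus $h\geq 2$, then $Z^d(C,f)$ is non-empty of pure dimension $\min\{g,k^2(h-1)\}$.
\item The following holds for every rank $k$ vector bundle $E$ on $Y$. If $g-u(E)\geq t$, then $\Sigma_E(C,f)$ is a non-empty reduced local complete intersection of pure dimension $g-u(E)$, whose singular locus has dimension less than $t$. If $g-u(E)<t$, then $\dim\Sigma_E(C,f)<t$.
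\end{enumerate}
\end{theorem}

For $h=0$ we have $t=0$, and part (2) is Larson's theorem. There is no lower bound on $g$, and the cover is chosen before $E$. For $h\geq2$, the Petri locus of \emph{every} cover has dimension at least $\min\{g,k^2(h-1)\}$ (Lemma \ref{low}), so part (1) is optimal for general $Y$.

When $g\leq k^2(h-1)$, the Petri locus is all of $\Pic^d(C)$. One can still ask about the other natural generalization of the splitting type. Let $\tau=((r_1,d_1),\dots,(r_\ell,d_\ell))$ be a Harder--Narasimhan type of rank $k$, with $\ell\geq2$ and slopes $\mu_i=d_i/r_i$ satisfying $\mu_1>\dots>\mu_\ell$. Let $\Sigma_\tau(C,f)$ be the locus of $L$ such that $f_*L$ has type $\tau$. Put
\[ u(\tau):=\sum_{i<j}r_ir_j(\mu_i-\mu_j+h-1),\qquad m(\tau):=\sum_{i<j}r_ir_j, \]
\[ w(\tau):=\begin{cases}(m(\tau)+1)(h+2) &\text{for arbitrary }Y,\\ (m(\tau)+1)h&\text{for general $Y$ of genus }h\geq2.\end{cases} \]

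\begin{theorem}\label{hn}
Let $h\geq1$ and let $f$ be a general point of $\H_{k,g}(Y)$. For every $\tau$,
\[ \dim\Sigma_\tau(C,f)\leq\max\{g-u(\tau),\,w(\tau)-1\}. \]
If $g-u(\tau)\geq w(\tau)$, then $\Sigma_\tau(C,f)$ is a non-empty local complete intersection of pure dimension $g-u(\tau)$, and it has a generically smooth component.
\end{theorem}

Note that $u(\tau)>m(\tau)(h-1)$. So for general $Y$ of genus $h\geq 2$, the second statement applies whenever $3u(\tau)\leq g-h$. For types of ranks $(2,k-2)$ with small $\mu_1-\mu_2$, it applies from about $g=4kh$ on, far below $k^2(h-1)$.

\begin{remark}
For $h\geq1$, these results fall short of a complete description. Below the thresholds $t$ and $w(\tau)$ we only bound the dimension, and we do not claim that the thresholds are optimal for the individual loci. We expect $\Sigma_\tau(C,f)$ to be smooth of dimension $g-u(\tau)$ when $u(\tau)\leq g-h$, and empty otherwise, for every $g$. We do not prove this.
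\end{remark}

\medskip
\noindent\textbf{Key ideas of the proof.}
\begin{enumerate}
\item The cokernel of $H^1(\O_C)\to H^1(End(f_*L))$ is dual to a space $V_L$ of Higgs fields. We bound $\dim V_L$ for all $L$, independently of $g$, by attaching Larson's chain of elliptic curves to a cyclic cover.
\item We then bound the dimension of the variety of pairs $(L,[\phi])$ with $\phi\in V_L$, by induction on $g$. If $L$ is constant on a component, up to pullbacks from $Y$, then (1) suffices. Otherwise we let $C$ acquire a node, and the component is forced to meet the boundary of the compactified Jacobian. This costs one dimension, but it also forces $\phi$ to vanish at a general point, which recovers that dimension.
\item For Theorem \ref{hn} we use many nodes at once. For existence, we use the same boundary to descend from spectral covers of large genus.
\end{enumerate}
\medskip

As in \cite{La}, the refined statement determines components of the classical Brill--Noether loci. Let $\mathcal W^r_{e}(Y)$ be the stack of rank $k$, degree $e$ bundles on $Y$ with at least $r+1$ sections.

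\begin{Corollary}\label{cor}
Let $f$ be a general point of $\H_{k,g}(Y)$ and let $c\leq g-h-t$. Then $W^r_d(C)$ has a component of codimension $c$ if and only if $\mathcal W^r_{d-n}(Y)$ has a component of codimension $c$ in the stack of all bundles.
\end{Corollary}

Section \ref{loci} sets up the deformation theory and the boundary construction. Section \ref{deg} bounds $\dim V_L$. Section \ref{smooth} bounds the Petri locus and the Harder--Narasimhan strata. Section \ref{exist} proves existence and completes the proofs.

\section{Push forward loci}\label{loci}

We may enlarge $\ff$ and assume it is uncountable. Let $\B$ be the smooth stack of rank $k$ bundles on $Y$. A Poincar\'e bundle $\L$ on $C\times\Pic(C)$ defines a family $\E=(f\times\mathrm{id})_*\L$ and hence a map
\[ \Phi\colon\Pic(C)\to\B. \]
The bundles isomorphic to $E$ form a smooth locally closed substack of codimension $u(E)$. The bundles of type $\tau$ form a smooth locally closed substack $\B_\tau$ of codimension $u(\tau)$. We give $\Sigma_E(C,f)$ and $\Sigma_\tau(C,f)$ the scheme structures of preimages under $\Phi$.

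The group $\Pic(Y)$ acts on both sides by tensor product, so only finitely many degrees $d$ need to be considered. We call a subset \emph{invariant} if it is preserved by $\Pic^0(Y)$. Orbits in $\Pic(C)$ have dimension $h$, and components of invariant sets are invariant.

\subsection*{Higgs fields}
The differential of $\Phi$ at $L$ is induced by the subbundle $f_*\O_C\subset End(f_*L)$. By Serre duality, its cokernel is dual to
\[ V_L:=\{\phi\in H^0(End(f_*L)\otimes\omega_Y):\tr(a\phi)=0\text{ for all local sections $a$ of }f_*\O_C\}. \]
Thus $Z^d(C,f)=\{L:V_L\neq0\}$ is the locus where $\Phi$ is not smooth. Duality for $f$ gives
\[ H^0(End(f_*L)\otimes\omega_Y)=H^0\bigl(C\times_YC,\ L\boxtimes(\omega_C\otimes L^{-1})\bigr). \]
Over an unramified fiber, the values $\phi(x,x')$ are the matrix entries of $\phi$, and $V_L$ consists of the sections that vanish on the diagonal.

Let $D$ be the normalization of the closure of the complement of the diagonal in $C\times_YC$, with projections $\pi_1,\pi_2$. Let $\Delta\subset D$ be the reduced divisor of points $(x,x)$ with $x$ a simple ramification point. Then
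\begin{equation}\label{M}
V_L\subset H^0(D,M_L),\qquad M_L:=\pi_1^*L\otimes\pi_2^*(\omega_C\otimes L^{-1})(-\Delta).
\end{equation}
For $f\in\H_{k,g}(Y)$ the curve $D$ is irreducible. Indeed, simple branching forces a proper intermediate cover to be \'etale, hence trivial. So the monodromy group is a primitive permutation group containing a transposition, and equals $S_k$.

\begin{Lemma}\label{low}
Let $h\geq2$. For every $f\in\H_{k,g}(Y)$ and every $d$, the locus $Z^d(C,f)$ is non-empty, and each component has dimension at least $\min\{g,k^2(h-1)\}$.
\end{Lemma}

\begin{proof}
Put $c=g-k^2(h-1)$. The bundle $N_L=End(f_*L)/f_*\O_C$ has $\chi(N_L)=c-1$, and $Z^d(C,f)$ is the locus where $h^1(N_L)>0$. If $c\leq0$, this is everything. Otherwise it is a degeneracy locus of expected codimension $c$, and it remains to show that it is non-empty.

Restrict to a component $P$ of a fiber of $L\mapsto\det f_*L$, which has dimension $g-h\geq c$. Let $\eta$ be the class of a point of $Y$ and $\theta$ the theta class on $P$. The formula for $c_1(\L)$ in \cite[p.~336]{ACGH} and Grothendieck--Riemann--Roch give $\mathrm{ch}(\E)=k+(d-n)\eta-\eta\theta$ on $Y\times P$. The mixed K\"unneth term vanishes because the determinant is constant on $P$. Hence $\mathrm{ch}(End(\E))=k^2-2k\eta\theta$. By Porteous' formula, the expected class of the locus on $P$ is $(2k\theta)^c/c!$, which is non-zero.
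\end{proof}

\subsection*{Adding nodes}
Let $f\colon C\to Y$ be a cover with $C$ smooth. Let $P=(P_1,\dots,P_j)$, where the $P_i=(x_i,x_i')$ are pairs of distinct points lying in $j$ distinct unramified fibers. Gluing $x_i$ to $x_i'$ gives a nodal cover $C_P\to Y$. Deformations of such a cover are unobstructed and may be prescribed independently at the nodes and ramification points (see \cite[Section 5]{Liu}). Hence, if $C_P$ is connected and primitive, it has a one-parameter smoothing whose generic fiber lies in any given dense open subset of the Hurwitz space.

Let $\L_x$ be the restriction of $\L$ to $\{x\}\times\Pic(C)$. Let $J_P\to\Pic(C)$ be the fiber product of the $\pp^1$ bundles $\pp(\L_{x_i}\oplus\L_{x_i'})$. A point $(\tilde L,\lambda_1,\dots,\lambda_j)$ of $J_P$ defines a rank one torsion-free sheaf on $C_P$, namely
\[ \{s\in\tilde L: s(x_i)=\lambda_is(x_i')\text{ for all }i\}. \]
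Pushing forward gives a map $J_P\to\B$. The sheaf is invertible if no $\lambda_i$ is $0$ or $\infty$. If $C$ is connected, $J_P$ maps finitely onto the compactified Picard scheme of $C_P$ \cite{OS}. In each degree, the latter is the special fiber of a projective family over the base of any smoothing \cite{AK}.

A \emph{corner} of $J_P$ is one of the $2^j$ sections on which every $\lambda_i$ is $0$ or $\infty$. After exchanging some $x_i$ with $x_i'$, a given corner is $\{\lambda=0\}$. There the sheaf is the push forward of $L=\tilde L(-\sum x_i)$. We use $L$ to identify the corner with $\Pic(C)$, so that $J_P\to\B$ restricts to $\Phi$.

Let $z$ be a coordinate at $f(x_i)$, and let $e,e'$ generate $\tilde L$ at $x_i,x_i'$. The corresponding two basis vectors of the push forward are $ze$ and $e'+\lambda_ie$. So at the corner, the Kodaira--Spencer class of $\partial/\partial\lambda_i$ is the polar part $A/z$, where $A$ sends $e'$ to $ze$ and kills the other basis vectors. Taking the residue of $\tr(\phi A/z)$, we get, up to a non-zero factor,
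\begin{equation}\label{pair}
\langle\phi,\partial/\partial\lambda_i\rangle=\phi(x_i',x_i)\qquad\text{for }\phi\in H^0(End(f_*L)\otimes\omega_Y).
\end{equation}

We mostly use this construction for two kinds of covers, each with an irreducible curve $D^\circ$ of allowed pairs.
\begin{enumerate}
\item[(i)] The cover lies in some $\H_{k,g}(Y)$, and $D^\circ\subset D$ consists of the pairs in unramified fibers.
\item[(ii)] The cover is connected, cyclic and \'etale, with Galois group generated by $\sigma$, and $D^\circ$ consists of the pairs $(x,\sigma x)$.
\end{enumerate}
In both cases $C_P$ is primitive when $j\geq1$. For (ii), this is \cite[Proposition 3.1]{CLV}. The covers (ii) serve as the case $n=0$ of our inductions. The next lemma plays the role that ampleness plays in the work of Fulton--Harris--Lazarsfeld \cite{FHL} on excess linear series.

\begin{Lemma}\label{force}
In case (i) or (ii), let $P_1,\dots,P_j\in D^\circ$ be very general. Every closed irreducible invariant subset $W\subset J_P$ of dimension at least $h+j$ meets a corner.
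\end{Lemma}

\begin{proof}
Let $R\subset\Pic^0(C)$ be the Prym variety. Suppose a closed subgroup of $\Pic^0(C)$ contains $x-x'$ for all $(x,x')\in D^\circ$. Then it contains $kx-f^*f(x)$ for general $x$, so it contains $R$. There are only countably many closed subgroups and $D^\circ$ is irreducible. Therefore every closed subgroup containing one of the very general points $x_i-x_i'$ contains $R$.

We induct on $j$, the case $j=0$ being trivial. If the image of $W$ in $\Pic(C)$ is one orbit, then $W$ is the full preimage of that orbit and we are done. Otherwise, choose a smooth complete curve $\Gamma\to W$ whose image in $\Pic(C)$ does not lie in an orbit.

Suppose $\lambda_1$ is never $0$ or $\infty$ on $\Gamma$. Then $\L_{x_1}\cong\L_{x_1'}$ on $\Gamma$. So the pullback homomorphism $\Pic^0(C)\to\Pic^0(\Gamma)$, defined by autoduality, kills $x_1-x_1'$, and hence kills $R$. Dually, the Jacobian of $\Gamma$ maps into $f^*\Pic^0(Y)$, contrary to the choice of $\Gamma$.

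Thus $W$ meets $\{\lambda_1=0\}$ or $\{\lambda_1=\infty\}$. A component of the intersection is invariant and has dimension at least $h+j-1$, so the inductive hypothesis applies to it.
\end{proof}

\section{The degeneration and dimension bounds}\label{deg}

We use the elliptic covers of \cite{La}. Let $(X,p,q)$ be a general twice-marked curve of genus one such that $p-q$ has order exactly $k$. Let $z\colon X\to\pp^1$ have divisor $kp-kq$. Besides $0$ and $\infty$, this cover has two simple branch points, which are distinct because covers with three branch points are rigid. It has no non-trivial intermediate cover. One of genus one would contradict simple branching, and one of genus zero would give $p-q$ smaller order.

The following is a form of \cite[Lemmas 3.4 and 4.1]{La}. We include a proof.

\begin{Lemma}\label{ell}
Let $L$ be a line bundle on $X$. A section of $M_L\otimes\pi_2^*\O_X(p+q)$ that vanishes at all $k-1$ points of $D$ over $p$ is zero.
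\end{Lemma}

\begin{proof}
Extend the section by zero on the diagonal and write it as $\psi\,dz/z$. Then $\psi$ is an $\ff(z)$-linear operator on the rational sections of $L$. It preserves regularity away from $p$ and $q$, because the section vanishes on $\Delta$. It does not lower the order at $q$, and it raises the order at $p$.

Let $d=\deg L$. For $0\leq i<k$, let $s_i$ be a non-zero section of the degree one bundle $L(-ip+(i+1-d)q)$. Then $\psi(s_i)$ is a section of the degree zero bundle $L(-(i+1)p+(i+1-d)q)$, which is trivial for at most one $i$. For every other $i$, we have $\psi(s_i)=0$, and $s_i$ has order exactly $i$ at $p$. Sections whose orders are distinct modulo $k$ are independent over $\ff(z)$, so $\psi$ has rank at most one.

An operator of rank one has entries $s(x)s'(x')$ for non-zero rational sections $s$ and $s'$, and these do not vanish on the diagonal. Hence $\psi=0$.
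\end{proof}

The \emph{rank} of a subspace $V\subset V_L$ is the rank of the subsheaf of $End(f_*L)\otimes\omega_Y$ that it generates.

\begin{Lemma}\label{bound}
Let $f\in\H_{k,g}(Y)$ be general. The following hold for every $L$ and every subspace $V\subset V_L$ of rank at most $m$.
\begin{enumerate}
\item[(a)] If $Y$ is general of genus $h\geq2$, then $\dim V_L\leq(k-1)(k(h-1)+1)$ and $\dim V\leq mh$.
\item[(b)] If $Y$ is arbitrary and $n\geq k-1$, then $\dim V_L\leq k(k-1)h$ and $\dim V\leq m(h+1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Picard varieties and Grassmannians are proper, so the conclusions are open conditions in families of smooth covers. It suffices to verify them on the geometric generic fiber of one degeneration. Let $f_0\colon C_0\to Y_0$ be a cyclic cover of degree $k$, totally ramified at two points $q,q'$ over $y,y'$ and \'etale elsewhere. If $Y_0$ has genus $h_0$, then $C_0$ has genus $kh_0$.

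For (a), take $h_0=h-1$. Join $q$ to $q'$ by a chain of $n$ of the elliptic covers above, and join $y$ to $y'$ by the corresponding chain of lines. This is an admissible cover, so it can be smoothed \cite{HM,Liu}. The result is a simply branched genus $g$ cover of a curve of genus $h$. It is primitive, because an \'etale intermediate cover would induce an intermediate cover of $X\to\pp^1$ of the same degree, branched only over $0$ and $\infty$.

For (b), take $Y_0=Y$ and attach a chain of $n-k+1$ elliptic covers at $q$. Smooth the nodes, keeping the total ramification at $q'$ and at the far end of the chain. The result is a genus $g$ cover of $Y$. It is primitive, since it has a point of total ramification, and it deforms to a point of $\H_{k,g}(Y)$.

In either case, let $L$ and $V$ be given on the geometric generic fiber. Make a base change so that they are defined over the generic point, and resolve the singularities of the total space of the source. This inserts into the chain some covers $\pp^1\to\pp^1$ of the form $x\mapsto x^k$. Now $L$ extends to a line bundle on the total space.

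Near a node, the normalized fiber product of the cover with itself is a disjoint union of $k$ copies of the source. So the curves $D$ form a flat family of nodal curves. Its special fiber consists of the curves $D$ of the components, glued at $k-1$ points over each node. Using the relative dualizing sheaf in \eqref{M}, we extend $M_L$ to this family. Then $V$ has a limit $V_0$, which is a space of sections on the special fiber of the same dimension.

We claim that a section vanishing on the part over $Y_0$ vanishes everywhere. Move along the chain, starting at $q$. On an elliptic component, apply Lemma \ref{ell}. On an inserted component, $D$ consists of $k-1$ lines, and the line bundle has degree zero on each. So a section vanishing at the first node again vanishes identically. This proves the claim.

Over $Y_0$, the curve $D$ consists of $k-1$ copies of $C_0$. Hence $V_0$ embeds in
\[ \bigoplus_{a=1}^{k-1}H^0(\omega_{C_0}(q+q')\otimes\alpha_a)\ \text{ in case (a)},\qquad\bigoplus_{a=1}^{k-1}H^0(\omega_{C_0}(q)\otimes\alpha_a)\ \text{ in case (b)}, \]
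where the $\alpha_a$ are line bundles of degree zero. Taking $V=V_L$, Riemann--Roch gives the bounds on $\dim V_L$.

For the other bounds, note that $\omega_{C_0}(q+q')=f_0^*\omega_{Y_0}(y+y')$. Rank cannot increase in the limit, so $V_0$ generates a subsheaf
\[ G\subset\bigoplus_a (f_0)_*\alpha_a\otimes\omega_{Y_0}(y+y') \]
of rank at most $m$. The bundle $f_0^*(f_0)_*\alpha_a$ embeds in the sum of the Galois conjugates of $\alpha_a$. Hence all Harder--Narasimhan slopes of $G$ are at most $2h_0$.

Consider a semistable bundle on $Y_0$ of rank $r$ and slope $\mu$ with $0\leq\mu\leq2h_0$. If $\mu>2h_0-2$, it has $r(\mu+1-h_0)$ sections. Otherwise it has at most $r(\mu/2+1)$ sections, by Clifford's theorem \cite[Theorem 2.1]{BGN}. Both numbers are at most $r(h_0+1)$. Therefore $\dim V\leq h^0(G)\leq m(h_0+1)$.
\end{proof}

\section{Smoothness}\label{smooth}

Let $\Lambda(C)$ be the variety of pairs $(L,[\phi])$ with $L\in\Pic(C)$ and $0\neq\phi\in V_L$. It is projective in each degree and maps onto the Petri loci.

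\begin{Lemma}\label{petri}
For general $f\in\H_{k,g}(Y)$, we have $\dim\Lambda(C)\leq t+h-1$.
\end{Lemma}

\begin{proof}
We induct on $n$. The bound to be proved is $k^2(h-1)$ for general $Y$, and $k^2h-1$ for arbitrary $Y$.

\emph{Base case for general $Y$.} We start with a cyclic \'etale cover, where $n=0$. Here
\[ V_L=\bigoplus_{a=1}^{k-1}H^0(\omega_C\otimes L\otimes(\sigma^a)^*L^{-1}). \]
If the stabilizer of $L$ in the Galois group has order $s$, then $\dim V_L=k(k-1)(h-1)+s-1$. Such $L$ form a locus of dimension at most $(k/s)(h-1)+1$, the genus of the quotient curve. Since $s-1\leq(k-k/s)(h-1)$, we get $\dim\Lambda(C)\leq k^2(h-1)$.

\emph{Base case for arbitrary $Y$.} If $n=k-1$, then $g=kh$, and Lemma \ref{bound}(b) gives $\dim\Lambda(C)\leq kh+k(k-1)h-1=k^2h-1$.

Suppose $1\leq n<k-1$, so that $h\geq1$. Specialize to $C'_P$, where $C'$ is cyclic \'etale and $P$ consists of $n$ pairs. The limit of $f_*L$ has colength $n$ in a bundle $f'_*\tilde L$. A limit of elements of $V_L$ is a rational Higgs field on $f'_*\tilde L$ with zero diagonal. Its residue at a node vanishes on the hyperplane defining the gluing, so it is determined by a vector in that hyperplane. The vanishing of the diagonal imposes a further linear condition on this vector, except when $\lambda_i\in\{0,\infty\}$. In either case the residue has at most $k-1$ parameters. The regular fields with zero diagonal form a space of dimension at most $(k-1)(k(h-1)+1)$. So $\dim V_L\leq(k-1)g$, and $\dim\Lambda(C)\leq kg-1<k^2h-1$.

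\emph{Inductive step.} Let $C'$ be a general cover with invariant $n-1$, or a cyclic \'etale cover if $n=1$. We assume the bound for $C'$. Let $P=(x,x')\in D^\circ$ be very general.

Neither $\phi(x,x')$ nor $\phi(x',x)$ vanishes identically on a component of $\Lambda(C')$. In case (i), this holds because $D$ is irreducible. In case (ii), each component contains a whole fiber $\pp V_L$, and the summands of $V_L$ with $a=1$ and $a=k-1$ are non-zero. Consequently
\begin{equation}\label{cut}
\dim\{(L,[\phi])\in\Lambda(C'):\phi(x,x')\phi(x',x)=0\}\leq t+h-2.
\end{equation}

Let $C$ be the geometric generic fiber of a smoothing of $C'_P$, chosen so that Lemma \ref{bound} holds for it. By semicontinuity, it suffices to bound the dimension of each component $\Lambda_1$ of $\Lambda(C)$. If the image of $\Lambda_1$ in $\Pic(C)$ is a single orbit, then $\dim\Lambda_1\leq h+\dim V_L-1$. In both cases of Lemma \ref{bound} we have $\dim V_L\leq t$, so we are done.

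Otherwise, the image of $\Lambda_1$ has dimension at least $h+1$. Consider the pairs consisting of a rank one torsion-free sheaf and a projectivized Higgs field on its push forward that is orthogonal to $f_*\O$. They form a projective family over the base of the smoothing. After a base change, take the closure of $\Lambda_1$ in this family. Its special fiber has pure dimension $\dim\Lambda_1$, and some component has an image of dimension at least $h+1$ in the compactified Picard scheme. Pulling back along the finite map from $J_P$, we obtain a complete irreducible invariant family $\Lambda_2$ of pairs over $J_P$ with the same two properties. By Lemma \ref{force}, it meets a corner, say $\{\lambda=0\}$. The pairs over this corner are points of $\Lambda(C')$.

If $\Lambda_2$ lies over the corner, then $\dim\Lambda_2\leq\dim\Lambda(C')$ and we are done. If not, the sheaf at a general point of $\Lambda_2$ is invertible. There, $\partial/\partial\lambda$ is a class in $H^1(\O_{C'_P})$, so $\langle\phi,\partial/\partial\lambda\rangle=0$. This identity then holds on all of $\Lambda_2$. By \eqref{pair}, we have $\phi(x',x)=0$ along the non-empty divisor $\Lambda_2\cap\{\lambda=0\}$. Now \eqref{cut} gives $\dim\Lambda_2\leq t+h-1$.
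\end{proof}

We turn to Harder--Narasimhan strata. Let $\F_\tau$ be Laumon's stack of flags of subsheaves
\[ 0=F_0\subset F_1\subset\dots\subset F_\ell=E, \]
where $E$ is a vector bundle and $F_i/F_{i-1}$ is a coherent sheaf of rank $r_i$ and degree $d_i$ \cite{Lau}. It is projective over $\B$. It is smooth of dimension $\dim\B-u(\tau)$, being open in an iterated vector bundle stack over a product of stacks of coherent sheaves. The Harder--Narasimhan filtration identifies $\B_\tau$ with an open substack of $\F_\tau$.

For a cover $C$, set $X(C)=\Pic(C)\times_\B\F_\tau$. For $\xi=(L,F_\bullet)\in X(C)$, let $V_\xi\subset V_L$ be the subspace that also annihilates the image of the tangent space of $\F_\tau$. Since $X(C)$ is a fiber product of smooth objects,
\begin{equation}\label{tan}
\dim T_\xi X(C)=g(C)-u(\tau)+\dim V_\xi.
\end{equation}
Regluing $E$ at a general point of $Y$ by a polar part that preserves the flag gives a deformation of $(E,F_\bullet)$. So every element of $V_\xi$ is generically orthogonal to the parabolic subalgebra of the flag. That subalgebra has codimension $m(\tau)$, so $V_\xi$ has rank at most $m(\tau)$.

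\begin{Lemma}\label{hnbound}
For $h\geq 1$ and general $f\in\H_{k,g}(Y)$, we have $\dim\Sigma_\tau(C,f)\leq\max\{g-u(\tau),w(\tau)-1\}$ for all $\tau$.
\end{Lemma}

\begin{proof}
Only finitely many types occur in each degree, so we may fix $\tau$. Write $u,m,w$ for $u(\tau),m(\tau),w(\tau)$. Suppose that for general $f$ the locus has dimension $\delta\geq\max\{g-u+1,w\}$.

Degenerate to a nodal cover $C'_P$, where $C'$ is of kind (i) or (ii). Take the closure of a $\delta$-dimensional component in the fiber product of $\F_\tau$ with the relative compactified Picard scheme. On the generic fiber the flag is determined by the line bundle. So, as in the previous proof, we obtain the following for every $P$.
\begin{itemize}
\item[$(*)$] The scheme $J_P\times_\B\F_\tau$ has a component whose image in $J_P$ has dimension at least $\delta$.
\end{itemize}

Suppose first that $\delta\geq h+n$. Take $C'$ cyclic \'etale, with $n$ very general pairs. By $(*)$ and Lemma \ref{force}, some line bundle on $C'$ has a push forward with a flag of type $\tau$. This is impossible, because push forwards of line bundles under \'etale covers are semistable.

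So $n>\delta-h\geq w-h$. Put $j=mh$ for general $Y$, and $j=m(h+1)$ for arbitrary $Y$. Then $n-j\geq1$ in the first case, and $n-j>m\geq k-1$ in the second. Let $C'$ be a general point of $\H_{k,g-j}(Y)$. By Lemma \ref{bound},
\begin{equation}\label{kappa}
\dim V_\xi\leq j\qquad\text{for all }\xi\in X(C').
\end{equation}

Let $P$ vary in the open set $U\subset(D^\circ)^j$ of pairs lying in distinct fibers, and let $\mathcal X\to U$ be the family of the schemes $J_P\times_\B\F_\tau$. By $(*)$ and Lemma \ref{force}, there is an irreducible component $W$ of $\mathcal X$ that meets a corner, say $\{\lambda=0\}$, and satisfies
\begin{equation}\label{big}
\dim W\geq\delta+j>g-u+j.
\end{equation}
The locus $\{\lambda=0\}$ in $\mathcal X$ is $X(C')\times U$. Choose $\xi$ such that $\Gamma=W\cap(\{\xi\}\times U)$ is non-empty, and put $\kappa=\dim V_\xi$. Let $P$ be a general point of a component of $\Gamma$, and let $b\leq j$ be the dimension of that component.

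Some $b$ of the coordinates of $P$ are independent general points of $D^\circ$. A non-zero element of $V_\xi$ is non-zero on the irreducible curve $D$. Hence there is a set $I$ of $\min\{b,\kappa\}$ indices such that the functionals $\phi\mapsto\phi(x_i',x_i)$, for $i\in I$, are linearly independent on $V_\xi$.

Near $\xi$, the scheme $X(C')$ is formally cut out in $T_\xi X(C')$ by a map to $V_\xi^\vee$ with no linear term. Eliminating the same variables in the family, we see that near $(\xi,0,P)$ the scheme $\mathcal X$ is formally cut out by equations
\[ G(v,\lambda,P')=0,\qquad v\in T_\xi X(C'),\quad\lambda\in\mathbb A^j,\quad P'\in U. \]
Here $G$ takes values in $V_\xi^\vee$ and $G(0,0,P')=0$. By \eqref{pair}, the derivative $\partial G/\partial\lambda_i$ at $(0,0,P)$ is a non-zero multiple of $\phi\mapsto\phi(x_i',x_i)$.

Now impose the equations $v=0$, and $\lambda_i=0$ for $i\notin I$. By the independence of the functionals, the equation $G=0$ then forces $\lambda_i=0$ for $i\in I$ as well. So these equations cut $W$ down to $\Gamma$ near $(\xi,0,P)$. Using \eqref{tan} for $C'$, we obtain
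\[ \dim W\leq b+(g-j-u+\kappa)+(j-\min\{b,\kappa\})=g-u+\max\{b,\kappa\}. \]
By \eqref{kappa} this is at most $g-u+j$, contradicting \eqref{big}.
\end{proof}

\section{Existence}\label{exist}

As in \cite{La}, we reduce existence to the case of large genus. We use Lemma \ref{force} for this in place of a class computation.

\begin{Lemma}\label{ex}
Let $T\subset\B$ be an irreducible closed substack, and suppose that $\Pic^0(Y)\cdot T$ has codimension $c\leq g-h$. Then $\Phi^{-1}(T)\neq\emptyset$ for every $f\in\H_{k,g}(Y)$.
\end{Lemma}

\begin{proof}
Since $\Phi$ is equivariant, we may replace $T$ by the closed substack $\Pic^0(Y)\cdot T$. By properness, it suffices to treat a general cover.

We first prove the statement for an unbounded set of genera. Fix $E\in T$, a line bundle $A$ on $Y$ of large degree, and a general $\psi\in H^0(End(E)\otimes A)$. By Bertini's theorem, the discriminant of $\psi$ has simple zeros. So the spectral cover $f\colon C\to Y$ of $\psi$ is smooth and simply branched, and $E=f_*L$ for a line bundle $L$ \cite{BNR}. We have $f_*\O_C=\bigoplus_{i=0}^{k-1}A^{-i}$, which has no subsheaf of degree zero and rank greater than one. Hence the cover is connected and primitive.

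Choose distinct points $y_i\in Y$ and endomorphisms $\psi_i$ of the fibers $E_{y_i}$ such that the functionals $\phi\mapsto\tr(\phi(y_i)\psi_i)$ span $H^0(End(E)\otimes\omega_Y)^\vee$. When $\deg A$ is large, some section of $End(E)\otimes A$ takes the values $\psi_i$. So $\phi\mapsto\tr(\phi\psi)$ is injective for general $\psi$. Locally $\psi$ is a section of $f_*\O_C$, and it follows that $V_L=0$. Thus $\Phi$ is smooth at $L$, and $E$ remains a push forward on all nearby covers.

Now suppose that the statement holds in genus $g+1$, with $c\leq g-h$. Let $C\in\H_{k,g}(Y)$, let $P$ be a very general pair, and smooth $C_P$. On the generic fiber, $\Phi^{-1}(T)$ is non-empty and invariant, and has dimension at least $g+1-c\geq h+1$. Since $T$ is closed, its preimage in $J_P$ has an invariant component of dimension at least $h+1$. By Lemma \ref{force}, this meets a corner. Hence $f_*L\in T$ for some $L\in\Pic(C)$.
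\end{proof}

\begin{Lemma}\label{generic}
Let $f\in\H_{k,g}(Y)$ satisfy the bound of Lemma \ref{petri}, and let $T\subset\B$ be an irreducible closed substack of codimension $c\leq g-h-t$. Then $\Phi^{-1}(T)$ is non-empty of pure codimension $c$, and each of its components dominates $T$.
\end{Lemma}

\begin{proof}
It is non-empty by Lemma \ref{ex}. Each component has dimension at least $g-c\geq t+h$, so it is not contained in the Petri locus. Thus $\Phi$ is smooth at its generic point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Lemmas \ref{low} and \ref{petri}.

For (2), note that the Petri locus is invariant. So the fibers of $L\mapsto\det f_*L$ on it are translates of one another, and have dimension less than $t$. The locus $\Sigma_E(C,f)$ lies in one fiber of this map. Hence it is smooth of dimension $g-u(E)$ outside a closed subset of dimension less than $t$. This settles the case $g-u(E)<t$.

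Suppose $g-u(E)\geq t$. Locally, $\Sigma_E(C,f)$ is cut out by $u(E)$ equations, so no component lies in the Petri locus. It is therefore a generically smooth local complete intersection, and so it is reduced.

To see that it is non-empty, let $T$ be the closure of the $\Pic^0(Y)$-orbit of $E$. A twist that fixes $E$ is $k$-torsion, so $T$ has codimension $u(E)-h\leq g-h-t$. By Lemma \ref{generic}, some twist of $E$ is a push forward, and hence so is $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $W^r_d(C)=\Phi^{-1}(\mathcal W^r_{d-n}(Y))$. A component of $W^r_d(C)$ of codimension $c$ has dimension at least $t+h$, so $\Phi$ is smooth at its generic point. It therefore dominates a component of $\mathcal W^r_{d-n}(Y)$ of codimension $c$. The converse follows from Lemma \ref{generic}.
\end{proof}

The last proof removes obstructions by adding general nodes, in the spirit of \cite{DP}.

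\begin{proof}[Proof of Theorem \ref{hn}]
The dimension bound is Lemma \ref{hnbound}. Suppose $g-u(\tau)\geq w(\tau)$. Locally, $\Sigma_\tau(C,f)$ is cut out by $u(\tau)$ equations, so it is a local complete intersection of pure dimension $g-u(\tau)$ if it is non-empty. It remains to find a point at which $\Phi$ is transverse to $\B_\tau$. Since $w(\tau)\geq(m(\tau)+1)h$ and $m(\tau)\geq k-1$, our hypothesis gives
\[ n\geq u(\tau)+m(\tau). \]

Let $C'$ be the disjoint union of connected cyclic \'etale covers $Y_i\to Y$ of degrees $r_i$. Let $L$ be a line bundle of degree $d_i$ on $Y_i$. Its push forward $\bigoplus E_i$ has type $\tau$. The conormal space of $\B_\tau$ at this bundle is
\[ N=\bigoplus_{i<j}H^0(Hom(E_j,E_i)\otimes\omega_Y)=\bigoplus_\Gamma N_\Gamma, \]
of dimension $u(\tau)$. Here $\Gamma$ runs over the components of the curves $Y_i\times_YY_j$ with $i<j$, and $N_\Gamma$ is the space of sections of a line bundle on $\Gamma$.

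Choose $\dim N_\Gamma+1$ general points $(x',x)$ on each $\Gamma$. If some $r_i>1$, also choose one pair $(x,\sigma x)$ on one such $Y_i$. There are at most $m(\tau)$ components $\Gamma$, and strictly fewer if some $r_i>1$. So we have chosen at most $n$ pairs. Add further general pairs to obtain a collection $P$ of exactly $n$. The curve $C'_P$ is connected of arithmetic genus $g$. It is primitive, because it contains a primitive subcurve.

By \eqref{pair}, the vectors $\partial/\partial\lambda_a$ span $N^\vee$ at the corner point $L$. They still span when any one of them is omitted. So the preimage of $\B_\tau$ in $J_P$ is smooth of codimension $u(\tau)$ at this point, and its germ is contained in no divisor $\{\lambda_a=0\}$. A nearby point is a line bundle on $C'_P$ at which the map from the Picard scheme is transverse to $\B_\tau$. Such a point deforms to every smoothing of $C'_P$, and so exists on a general cover in $\H_{k,g}(Y)$.
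\end{proof}

\end{document}
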